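\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\uX}{\underline{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Spec}{\mathop{\mathrm{Spec}}}
\newcommand{\scalar}[2]{\langle #1,#2\rangle}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\title{Beyond quasi-ordinary singularities: coloured tree models, discriminant and irreducibility
\footnotetext{2020 {\it Mathematics Subject Classification:} Primary 32S25; Secondary 13F25, 14M25.
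Key words and phrases: Weierstrass polynomial, Newton polytope, discriminant, tree model, irreducibility.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Garc\'{\i}a Barroso and Gwo\'zdziewicz showed that the irreducibility of a quasi-ordinary polynomial $f(Y)$ can be read from the Newton polytope of the discriminant of $f(Y)-V$. We drop the quasi-ordinary assumption. For an arbitrary reduced Weierstrass polynomial, in any number of variables, we give a finite combinatorial condition on this polytope which is necessary and sufficient for it to force irreducibility under every rescaling of $Y$. More generally, we determine the degrees of factors that the polytope allows. The main step is to prove that every admissible continuous family of trees, indexed by the monomial valuations, comes from a polynomial. The results hold in characteristic zero and in characteristic greater than $\deg f$, and this range is optimal.
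\end{abstract}

\section{Introduction}

\noindent For a Weierstrass polynomial $f\in\bK[[X_1,\dots,X_d]][Y]$ put $D_f=\mathrm{Discr}_Y(f-V)$. When $d=1$ the Newton polygon $\Delta(D_f)$ decides whether $f$ is irreducible \cite{GG1,GG2}. In \cite[Theorem 7.1]{GG} Garc\'{\i}a Barroso and Gwo\'zdziewicz extended this to quasi-ordinary polynomials in characteristic zero: a quasi-ordinary polynomial that shares its polytope with an irreducible one is irreducible and has the same characteristic exponents.

\medskip

\noindent Other criteria for quasi-ordinary polynomials are given in \cite{Assi} and \cite{GH}. Lenarcik \cite{Len} studies when the polygon determines the equisingularity class for a family of possibly reducible plane curves. Outside the quasi-ordinary class, Rond and Schober \cite{RS} give a necessary condition for irreducibility, and \cite{AA,ARM} carry characteristic exponents over to roots supported in one cone. There is also the classical criterion by indecomposability of the Newton polytope of the polynomial itself (see \cite{Gao}).

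\medskip

\noindent In this note $f$ is any reduced Weierstrass polynomial. Now $\Delta(D_f)$ cannot always decide irreducibility: it is the same for $Y^2-X_1^2-X_2^2$ and $Y^2-(X_1+X_2)^2$. The problem is to find the polytopes for which it does.

\medskip

\noindent Our main result is Theorem~\ref{main}, with its Corollary~\ref{criterion}. We attach to $\Delta(D_f)$ a finite set of {\em coloured tree models} and call the polytope {\em unsplit} if none of them has two colours. Write $f_\phi=\phi^nf(Y/\phi)$, where $n=\deg f$ and $\phi$ is a nonzero power series; this rescaling does not affect irreducibility. We prove:
\begin{quote}
{\em $\Delta(D_f)$ is unsplit if and only if, for every $\phi$, all Weierstrass polynomials $p$ with $\Delta(D_p)=\Delta(D_{f_\phi})$ are irreducible.}
\end{quote}

\noindent For the direct implication we use the fact that a polynomial becomes quasi-ordinary on each cone of a suitable fan, an idea of McDonald \cite{McD} and Gonz\'alez P\'erez \cite{GP}. On each cone we follow the analysis of the Kuo-Lu tree made in \cite{GG}. The converse rests on Theorem~\ref{realization}, which builds one polynomial from trees prescribed on all the cones. For a single discrete valuation the trees of tame polynomials were characterized by Bisatt \cite{Bis}. The difficulty here is to control a continuum of valuations at once. We do this by extending \'etale covers along the strata of a toric variety, in the spirit of Saltman's lifting over semilocal rings \cite{Sal}.

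\medskip

\noindent For a class of polytopes that we call {\em layered}, Theorem~\ref{test} turns the criterion into explicit divisibility conditions. The theorem of \cite{GG} is its case of one cone. In Section~\ref{sharp} we show that the assumption on the characteristic cannot be weakened, and that the rescaling cannot be omitted. For $\phi=1$ alone the answer depends on the ground field, and we obtain only the sufficient condition.

\section{Newton polytope of the discriminant}

\noindent Fix $n\geq2$ and put $k=n!$. Except in Example~\ref{smallchar}, $\bK$ is an algebraically closed field of characteristic zero or greater than $n$. Let $\bL$ be the field of fractions of $\bK[[\uX]]$, where $\uX=(X_1,\dots,X_d)$. The Newton polytope $\Delta(\phi)$ of a power series $\phi$ is the convex hull of its support plus the nonnegative orthant. Each $w\in W:=\bR^d_{\geq0}$ defines a {\em monomial valuation} of $\bL$ by
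\[ v_w(\phi)=\min\{\scalar{w}{\alpha}:\alpha\in\Delta(\phi)\}\qquad(0\ne\phi\in\bK[[\uX]]). \]
We extend it to an algebraic closure of $\bL$. Any two extensions are conjugate, so the choice will not matter.

\medskip

\noindent Let $f\in\bL[Y]$ be monic of degree $n$ and {\em reduced}, that is, without multiple factors. If $\zeta_1,\dots,\zeta_{n-1}$ are the roots of $\partial f/\partial Y$, then
\[ D_f=\sum_j d_jV^j=\pm n^n\prod_j\bigl(V-f(\zeta_j)\bigr). \]
Arrange the numbers $v_w(f(\zeta_j))$ in a list $Q_f(w)=(q_1(w)\leq\dots\leq q_{n-1}(w))$. They are the inclinations of the Newton polygon of $D_f$ for $v_w$:
\begin{equation}\label{support}
\min_j\bigl(v_w(d_j)+js\bigr)=\sum_j\min\bigl(s,q_j(w)\bigr)\qquad(s\in\bR).
\end{equation}
In particular the functions $q_j$ are continuous and piecewise linear with rational coefficients. For $f_\phi=\phi^nf(Y/\phi)$, $\phi\in\bL^*$, we have
\begin{equation}\label{rescale}
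Q_{f_\phi}(w)=Q_f(w)+n\,v_w(\phi)\cdot(1,\dots,1).
\end{equation}

\begin{Lemma}\label{polytope}
Let $f,p$ be Weierstrass polynomials, $f$ being reduced of degree $n$. Then $\Delta(D_p)=\Delta(D_f)$ if and only if $p$ is reduced of degree $n$ and $Q_p=Q_f$.
\end{Lemma}

\begin{proof}
The polytope $\Delta(D_p)$ meets $\bR^d\times\{0\}$ exactly when $p$ has nonzero discriminant. Since $D_p(0,V)=\pm m^mV^{m-1}$ with $m=\deg p$, its lowest point on the last axis has height $n-1$ exactly when $m=n$. For Weierstrass polynomials $q_j\geq0$, and for $s\geq0$ the left side of (\ref{support}) is the support function of the polytope. Hence the polytope and the list determine each other.
\end{proof}

\noindent By a {\em fan} we mean a finite fan of rational cones with support $W$. Its $d$-dimensional cones are called {\em chambers}. A fan is {\em adapted} to $f$ if on each chamber $\sigma$ we have $q_j(w)=\scalar{w}{q_j^\sigma}$ with $q_j^\sigma\in\bQ^d$. Every fan has a regular refinement whose toric variety is quasi-projective: cut by the hyperplanes spanned by the walls and then make star subdivisions \cite[Section 11.1]{CLS}.

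\section{Coloured tree models}

\noindent Let $\mm=(m_1,\dots,m_r)$ be positive integers with sum $n$. A {\em coloured set of type $\mm$} is a set $\Omega$ having $m_l$ elements of colour $l$ for $l=1,\dots,r$. A {\em real tree} on $\Omega$ assigns to distinct elements a {\em contact} $c(a,b)=c(b,a)\in\bR$ so that
\[ c(a,b)\geq\min\bigl(c(a,b'),c(b',b)\bigr),\qquad\mbox{where } c(a,a)=\infty. \]
Isomorphisms are bijections preserving colours and contacts.

\medskip

\noindent We use the vocabulary of \cite{GG}. The {\em bars} are the sets $\{b:c(a,b)\geq h\}$. A bar $B$ is {\em finite} if it has at least two elements. Its {\em height} $h(B)$ is then the least contact in $B$, and its {\em postbars} are the maximal bars strictly contained in $B$. They form a partition of $B$ into $t(B)\geq2$ parts. Put $q(B)=\sum_{b\in\Omega}\min(h(B),c(a,b))$, where $a\in B$. Equivalently,
\begin{equation}\label{recursion}
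q(\Omega)=n\,h(\Omega),\qquad q(B')=q(B)+\#B'\cdot\bigl(h(B')-h(B)\bigr)
\end{equation}
for every finite postbar $B'$ of $B$. The {\em list} of the tree consists of the values $q(B)$ for finite bars $B$, each repeated $t(B)-1$ times. It has $n-1$ entries.

\medskip

\noindent A {\em polynomial of type $\mm$} is a reduced polynomial with a given factorization $p=p_1\cdots p_r$, where $p_l\in\bL[Y]$ is monic of degree $m_l$, not necessarily irreducible. Give colour $l$ to the roots of $p_l$. The values of $v_w$ on the differences of roots define a real tree $T_w(p)$. The next lemma is a form of \cite[Lemma 3.3]{KL}.

\begin{Lemma}\label{KuoLu}
For every $w\in W$ the list of $T_w(p)$ is $Q_p(w)$.
\end{Lemma}

\begin{proof}
Take a finite bar $B$, a root $y\in B$ and $\xi$ with $v_w(\xi)=h(B)$. After division by an element of value $q(B)$, the polynomial $p(y+\xi Y)$ reduces to a polynomial $P$ of degree $\#B$ with $t(B)$ distinct roots in the residue field. By the assumption on the characteristic, exactly $t(B)-1$ roots of $P'$, counted with multiplicity, are not roots of $P$. They lift to roots $\zeta$ of $p'$ with $v_w(p(\zeta))=q(B)$. The set of roots of $p$ closest to such a $\zeta$ is $B$. Thus different bars give different $\zeta$, and we have found all $n-1$ of them.
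\end{proof}

\noindent A {\em tree over a chamber $\sigma$} is given by contacts $c(a,b)\in\bQ^d$ such that the functions $\scalar{w}{c}$, for $w$ in the interior of $\sigma$, are real trees with the same bars. Now $h(B)$, $q(B)$ and the entries of the list are vectors. If $B'$ is a finite postbar of $B$, then $h(B')-h(B)$ is positive on the interior of $\sigma$. Such a tree $T$ gives a real tree $T_w=\scalar{w}{c}$ for every $w\in\sigma$. The bars of $T_w$ are among those of $T$; on the boundary of $\sigma$ some may disappear.

\begin{Definition}\label{admissible}
Let $N\subset\bQ^d$ be a lattice containing $\bZ^d$. Every one-element bar is $N$-admissible. For a finite bar $B$ put $N'=N+\bZ h(B)$ and $e=[N':N]$. We say that $B$ is $N$-admissible if its postbars, with at most one exception, can be divided into packets of $e$ isomorphic $N'$-admissible bars, and the exceptional postbar, if there is one, is $N$-admissible. The tree is admissible if $\Omega$ is $\bZ^d$-admissible.
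\end{Definition}

\noindent An $N$-admissible bar is also admissible for any larger lattice. This follows by induction: the new index divides $e$, so the packets can be subdivided.

\begin{Definition}\label{model}
A tree model of type $\mm$ on a fan consists of admissible trees $T^\sigma$ of type $\mm$, one over each chamber $\sigma$, such that
\[ T^\sigma_w\cong T^{\sigma'}_w\qquad\mbox{for all } w\in\sigma\cap\sigma'. \]
If $f$ is a reduced Weierstrass polynomial and the fan is adapted to $f$, we say that the model belongs to $\Delta(D_f)$ when each $T^\sigma$ has the list $q_1^\sigma,\dots,q_{n-1}^\sigma$.
\end{Definition}

\noindent A convex cone is not covered by finitely many proper subspaces of its linear span. Hence a single bijection serves for all $w\in\sigma\cap\sigma'$. By (\ref{recursion}) the heights are determined by the bars and the vectors $q(B)$. So, up to isomorphism, finitely many tree models belong to a given polytope. They can be enumerated from the polytope, without reference to $f$ or to $\bK$.

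\section{Symmetry of the tree model}

\noindent The group $\Gamma=\mathrm{Hom}(\frac1k\bZ^d/\bZ^d,\bK^*)$ has order invertible in $\bK$. It acts on fractional series by $\gamma\uX^\alpha=\gamma(\alpha)\uX^\alpha$. For $\bZ^d\subset N\subset\frac1k\bZ^d$ let $N^\perp$ be the subgroup of characters trivial on $N$. If $h\in\frac1k\bZ^d$, $N'=N+\bZ h$ and $e=[N':N]$, then $\gamma\mapsto\gamma(h)$ identifies $N^\perp/N'^\perp$ with the group of $e$-th roots of unity.

\medskip

\noindent For a regular chamber $\rho$ let $U_1,\dots,U_d$ be the Laurent monomials whose exponents form the basis of $\bZ^d$ dual to the generators of $\rho$. Then
\[ \bK[[\uX]]\subset\bK[[U_1,\dots,U_d]]\subset\cO_\rho:=\bK[[U_1^{1/k},\dots,U_d^{1/k}]], \]
and for $w\in\rho$ the valuation $v_w$ extends to a monomial valuation of $\cO_\rho$.

\medskip

\noindent We shall use the Abhyankar-Jung theorem: if the discriminant of a monic polynomial of degree $n$ over $\bK[[U_1,\dots,U_d]]$ is a monomial times a unit, then its roots lie in $\cO_\rho$. This holds in our range of characteristics, since the order of the Galois group divides $k$ and the ramification is therefore tame \cite[XIII, 5.3]{SGA}.

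\begin{Proposition}\label{necessity}
Let $p$ be a polynomial of type $\mm$. On any fan adapted to $p$ there is a tree model of type $\mm$ such that $T_w^\sigma\cong T_w(p)$ for all $\sigma$ and $w\in\sigma$. The list of $T^\sigma$ consists of the vectors $q_j^\sigma$ of $p$.
\end{Proposition}

\begin{proof}
Choose $\phi\in\bK[[\uX]]$ such that $p_\phi$ has coefficients in $\bK[[\uX]]$. Take a regular refinement of the fan on whose chambers $v_w(\phi)$ and $v_w(\mathrm{Discr}\,p_\phi)$ are linear, and let $\rho$ be one of its chambers. In $\cO_\rho$ these two series are monomials times units. So the roots of $p$ lie in $\phi^{-1}\cO_\rho$, and their differences have the form $\uX^{c(a,b)}\cdot\mbox{unit}$. Thus $T_w(p)=\scalar{w}{c}$ for all $w\in\rho$.

Taking $w$ with rationally independent coordinates, we see that two of the three contacts between any three roots are equal vectors. The third is not smaller on $\rho$. Hence $c$ is a tree $T^\rho$ over $\rho$.

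We check admissibility as in \cite[Section 5]{GG}. The group $\Gamma$ permutes the roots, preserving colours and contacts. We claim that a bar $B$ with stabilizer $N^\perp$ is $N$-admissible. Suppose that $B$ is finite. Two roots in $B$ lie in the same postbar exactly when they have the same coefficient at $\uX^{h(B)}$, and $\gamma\in N^\perp$ multiplies this coefficient by $\gamma(h(B))$. So the postbars with nonzero coefficient form orbits of size $e$ and have stabilizer $N'^\perp$. At most one postbar has coefficient zero, and its stabilizer is $N^\perp$. The claim follows by induction on $\#B$. Since $\Omega$ has stabilizer $(\bZ^d)^\perp$, the tree $T^\rho$ is admissible.

Let $\sigma\supset\rho$ be a chamber of the original fan. By Lemma~\ref{KuoLu} the list of $T^\rho$ is $(q_j^\sigma)$. A nonzero difference $q_j^\sigma-q_i^\sigma$ does not change sign on $\sigma$, so it does not vanish in the interior. By (\ref{recursion}), $T^\rho$ is a tree over $\sigma$, and it can be recovered from $T^\rho_w$ for any interior point $w$ of $\sigma$. Therefore two small chambers sharing an interior point of $\sigma$ have isomorphic trees. As the interior of $\sigma$ is connected, all $T^\rho$ with $\rho\subset\sigma$ are isomorphic to one tree $T^\sigma$. Finally $T_w^\sigma\cong T_w(p)\cong T_w^{\sigma'}$ for $w\in\sigma\cap\sigma'$.
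\end{proof}

\begin{Lemma}\label{local}
Consider an admissible tree on $\Omega$ over a regular chamber $\sigma$, with heights nonnegative on $\sigma$. There are an action of $\Gamma$ on $\Omega$ by automorphisms of the tree and elements $y_a\in\cO_\sigma$, $a\in\Omega$, such that
\[ \gamma y_a=y_{\gamma a},\qquad y_a-y_b=\uX^{c(a,b)}\cdot\mbox{unit}\quad(a\neq b). \]
\end{Lemma}

\begin{proof}
Let $B$ be an $N$-admissible bar with $[N:\bZ^d]\cdot\#B\leq n$. We construct a coloured set $R(B)\subset\cO_\sigma$ with the contacts of $B$, on which $N^\perp$ acts preserving colours. Its elements will be linear combinations of the monomials $\uX^{h(B')}$, $B'\subset B$. If $\#B=1$, put $R(B)=\{0\}$.

Otherwise there is at least one packet, and each member $B'$ of a packet satisfies $[N':\bZ^d]\cdot\#B'\leq n$. In particular $N'\subset\frac1k\bZ^d$. For each packet choose a member $B'$ and $\lambda\in\bK^*$, with different $\lambda^e$ for different packets. The set $\lambda\uX^{h(B)}+R(B')$ is stable under $N'^\perp$ and has $e$ translates under $N^\perp$. Let $R(B)$ be the union of all these translates and of $R(B'')$ for the exceptional postbar $B''$, if any. Different pieces have different coefficients at $\uX^{h(B)}$, and all other monomials involved are proper multiples of $\uX^{h(B)}$. So $R(B)$ has the required contacts. The set $R(\Omega)$ proves the lemma.
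\end{proof}

\section{Polynomials with a given tree model}

\noindent This section is devoted to the converse of Proposition~\ref{necessity}.

\begin{Theorem}\label{realization}
For every tree model of type $\mm$ there is a polynomial $p=p_1\cdots p_r$ of type $\mm$, with $p_l\in\bK(\uX)[Y]$, such that $T_w(p)\cong T_w^\sigma$ for every chamber $\sigma$ and every $w\in\sigma$.
\end{Theorem}

\noindent We need two lemmas, set in the following situation. Let $A$ be a Noetherian semilocal $\bK$-algebra whose maximal ideals have residue field $\bK$, and let $\Gamma$ act on $A$. Let $x_i$ be finitely many nonzerodivisors, each generating a $\Gamma$-stable ideal. Put $S=\Spec A$ and $S_i=\{x_i=0\}$. Fix units $u_\gamma\in A$ with $u_{\gamma\gamma'}=u_\gamma\,\gamma(u_{\gamma'})$, so that $z\mapsto u_\gamma^{-1}\gamma z$ is again an action, called the {\em twisted action}.

\medskip

\noindent Let $S'\subset S$ be a $\Gamma$-stable closed subset, with its reduced structure if $S'\neq S$, that contains all closed points. A {\em cover} of $S'$ is a finite \'etale map $E\to S'$ with a compatible action of $\Gamma$. Let $E^{(2)}$ be the complement of the diagonal in $E\times_{S'}E$. A system of {\em contacts} on $E$ consists of $\Gamma$-invariant locally constant functions
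\[ c_i:E^{(2)}|_{S_i\cap S'}\longrightarrow\bN. \]
A {\em formal coordinate} is a family $z_a\in\widehat A_s$, where $s$ runs over the closed points of $S$ and $a$ over the fibre $E_s$, such that
\[ \gamma z_a=u_\gamma z_{\gamma a},\qquad z_a-z_b=\mbox{unit}\cdot\prod_{i:\,s\in S_i}x_i^{c_i(a,b)}\quad(a\neq b\mbox{ in }E_s). \]

\begin{Lemma}\label{coordinate}
If a cover $E$ of $S$ with contacts has a formal coordinate, then there is a regular function $z$ on $E$, with $\gamma z=u_\gamma z$, whose expansions at the closed points form a formal coordinate.
\end{Lemma}

\begin{proof}
Let $J_i$ be the ideal sheaf on $E^{(2)}$ that is trivial where $x_i\neq0$ and is generated by $x_i^{\nu}$ near the closed set $\{c_i=\nu\}$. Put $J=\prod_iJ_i$ and let $\Lambda$ be the kernel of the $A$-linear map
\[ \cO(E)\longrightarrow\cO(E^{(2)})/J,\qquad z\longmapsto z\otimes1-1\otimes z. \]
It is stable under the twisted action. Completion at the Jacobson radical $\mathfrak m$ of $A$ is exact on finite modules, so the given formal coordinate is an element $\hat z\in\widehat\Lambda$. Choose $z\in\Lambda$ with $z-\hat z\in\mathfrak m\widehat\Lambda$. Averaging over the twisted action preserves this congruence and gives $\gamma z=u_\gamma z$. At a closed point $(a,b)$ of $E^{(2)}$ the element $\hat z_a-\hat z_b$ generates $J$, and $z_a-z_b$ is congruent to it modulo $\mathfrak mJ$. So $z_a-z_b$ generates $J$ too.
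\end{proof}

\begin{Lemma}\label{extension}
Assume that $x=\prod_ix_i$ vanishes at all closed points of $S$, and put $\partial S=\{x=0\}$. Let $E$ be a cover of $\partial S$ of constant degree $t$, with contacts and a formal coordinate. Then $E$ is the restriction of a cover of $S$ of degree $t$.
\end{Lemma}

\begin{proof}
Let $A^+$ be the $x$-adic completion of $A$. It is faithfully flat over $A$ and has the same completed local rings at closed points. Finite \'etale covers and their morphisms lift uniquely through nilpotent thickenings \cite[I, Section 8]{SGA}. Hence $E$ extends to a cover $\Spec C$ of $\Spec A^+$.

Take $z\in C$ given by Lemma~\ref{coordinate} and let $P=\sum_j\alpha_jY^{t-j}\in A^+[Y]$ be its characteristic polynomial. Then $\gamma\alpha_j=u_\gamma^j\alpha_j$. The element $\delta=P'(z)$ has expansions $\prod_{b\neq a}(z_a-z_b)$, so it divides some power $x^\nu$ in $C$. Choose a monic $P_1\in A[Y]$ of degree $t$ congruent to $P$ modulo $x^{2\nu+1}$. After averaging, its coefficients satisfy the same relations as the $\alpha_j$.

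The polynomial $\delta^{-2}P_1(z+\delta Y)\in C[Y]$ has constant term in $xC$, and its linear coefficient is a unit. By Hensel's lemma $P_1$ has a unique root $z'\in z+x\delta C$. The twisted action preserves this coset and the set of roots of $P_1$, so $\gamma z'=u_\gamma z'$. Each difference $z'_a-z'_b$ equals $z_a-z_b$ times a unit. Therefore the discriminant of $P_1$ divides a power of $x$, in $A^+$ and hence in $A$, and $Y\mapsto z'$ defines an isomorphism
\[ A^+[1/x][Y]/(P_1)\cong C[1/x]. \]
It is equivariant if we put $\gamma Y=u_\gamma Y$.

By formal gluing \cite{BL}, the category of $A$-algebras without $x$-torsion is equivalent to the category of triples made of an $A[1/x]$-algebra, an $A^+$-algebra without $x$-torsion and an isomorphism between them over $A^+[1/x]$. We apply this to $A[1/x][Y]/(P_1)$ and $C$. We get an $A$-algebra $C_1$ with an action of $\Gamma$ such that $C_1\otimes_AA^+=C$. It is finite \'etale by faithfully flat descent, and it restricts to $E$.
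\end{proof}

\begin{proof}[Proof of Theorem \ref{realization}]
{\em Step 1: the base.} Refining the fan, we may assume that it is regular and quasi-projective. We may also add a large integer multiple of $(1,\dots,1)$ to all heights, since this amounts to rescaling $p$ by a monomial. So we assume that the heights of $T^\sigma$ are nonnegative on $\sigma$. Apply Lemma~\ref{local} to each $T^\sigma$. This gives $\Gamma$-sets $\Omega^\sigma$ and elements $y_a\in\cO_\sigma$.

Consider the smooth toric variety of the fan with character lattice $\frac1k\bZ^d$. The group $\Gamma$ acts on it as a subgroup of the torus, and the field of invariant rational functions is $\bK(\uX)$. By quasi-projectivity the fixed points $o_\sigma$ of the torus lie in one affine open set. Let $Z$ be the spectrum of the semilocal ring at these points. Its completed local ring at $o_\sigma$ is $\cO_\sigma$.

A ray $i$ of the fan defines a divisor $Z_i\subset Z$. As $Z$ is regular and semilocal, $Z_i$ has a global equation $x_i$. A cone $\tau$ defines a regular irreducible {\em stratum} $Z_\tau=\bigcap_{i\in\tau}Z_i$, where $i\in\tau$ means that $i$ is a ray of $\tau$. The zero cone gives $Z$ itself. We put $\partial Z_\tau=Z_\tau\cap\bigcup_{i\notin\tau}Z_i$. For $i\in\sigma$ and distinct $a,b\in\Omega^\sigma$ let $c_i(a,b)$ be the order of $\uX^{c(a,b)}$ along $Z_i$. Then
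\begin{equation}\label{differences}
y_a-y_b=\mbox{unit}\cdot\prod_{i\in\sigma}x_i^{c_i(a,b)}\quad\mbox{in }\cO_\sigma.
\end{equation}

Let $Z'$ be a union of strata containing all $o_\sigma$. A {\em marked cover} of $Z'$ is a cover with contacts and with an invariant locally constant colouring, whose fibre at each $o_\sigma$ is $\Omega^\sigma$ with its action, its colours and its functions $c_i$. The sets $\Omega^\sigma$ form a marked cover of the set of closed points. We extend it to $Z$, adding the strata one at a time in order of increasing dimension.

When $Z_\tau$ is added, it meets the union of the previous strata in $\partial Z_\tau$. This intersection is reduced, because the strata are locally coordinate subspaces. Finite \'etale covers of two closed subschemes, identified on the intersection, glue to a cover of the union; this is Milnor patching of projective modules \cite[\S2]{Mil}, applied to algebras. So it suffices to extend a marked cover $E$ from $\partial Z_\tau$ to $Z_\tau$. From here to the end of Step 3 we work over $Z_\tau$, whose closed points are the $o_\sigma$ with $\sigma\supset\tau$.

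\medskip

\noindent{\em Step 2: a tower on the boundary.} The functions $c_i$ with $i\in\tau$ are defined on all of $E^{(2)}$. Put $c_\tau=\sum_{i\in\tau}c_i$. On the fibre at $o_\sigma$ this is a real tree, whose bars are bars of $T^\sigma$. If $B$ is its smallest bar containing two distinct elements $a,b$, then
\begin{equation}\label{constant}
c_i(a,b)=c_i(B):=\min_{a'\neq b'\in B}c_i(a',b')\qquad(i\in\tau).
\end{equation}
Indeed, the vector $c(a,b)-h(B)$ is nonnegative on $\sigma$ and vanishes at the sum of the generators of $\tau$, so it vanishes on $\tau$. Every point specializes to a closed point, and the contacts are locally constant. Hence $c_\tau$ is a real tree satisfying (\ref{constant}) on every geometric fibre.

For $j\geq0$ the condition $c_\tau\geq j$ is thus an open and closed equivalence relation on $E$. The quotients form a tower of covers
\[ E=E_\ell\longrightarrow\cdots\longrightarrow E_1\longrightarrow E_0=\partial Z_\tau, \]
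for $\ell$ large. A geometric point of $E_j$ is a subset $B$ of a fibre of $E$. Its {\em shape} is the isomorphism class of $B$ with its colours and its functions $c_i$, $i\in\tau$. The shape is locally constant and $\Gamma$-invariant. On $E_0$ it is constant, by the compatibility in Definition~\ref{model}.

\medskip

\noindent{\em Step 3: extension of the tower.} We extend each $E_j$ to a cover $\widetilde E_j$ of $Z_\tau$, and the shape to an invariant locally constant function on $\widetilde E_j$. Start with $\widetilde E_0=Z_\tau$, and suppose that $\widetilde E_j$ is constructed.

Fix shapes $\theta,\theta'$. Let $S\subset\widetilde E_j$ be the part of shape $\theta$, with the nonzerodivisors $x_i$, $i\notin\tau$. Their product vanishes at all closed points, and $\partial S$ is the part of $E_j$ of shape $\theta$. Let $F\subset E_{j+1}$ be the part of shape $\theta'$ lying over $\partial S$. The degree of $F\to\partial S$ depends only on $j,\theta,\theta'$. If it is $0$ or $1$, the cover extends trivially to $S$. Assume that it is at least $2$.

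At a closed point $B$ of $S$ over $o_\sigma$, distinct points $B',B''$ of the fibre of $F$ are disjoint bars of $T^\sigma$. So $c_i(a,b)$ is independent of $a\in B'$ and $b\in B''$. By specialization, the functions $c_i$ with $i\notin\tau$ descend to contacts on $F\to\partial S$.

The element $\xi=\prod_{i\in\tau}x_i^{c_i(B)}$ of $\cO(Z)$ depends only on $\theta$. Let $u_\gamma$ be the pullback to $S$ of the unit $\xi/\gamma\xi$. Denote by $y_B$ the arithmetic mean of the $y_a$, $a\in B$; it is defined because $\#B\leq n$. By (\ref{differences}), $\xi$ divides $y_{B'}-y_B$. Put
\[ z_{B'}=\frac{y_{B'}-y_B}{\xi}\ \bmod\ (x_i:i\in\tau). \]
This is an element of the completed local ring of $Z_\tau$ at $o_\sigma$, which is also that of $S$ at $B$. Clearly $\gamma z_{B'}=u_\gamma z_{\gamma B'}$. For $a\in B'$ and $b\in B''$, the differences inside $B'$ and inside $B''$ are non-unit multiples of $y_a-y_b$. Hence $y_{B'}-y_{B''}$ is $y_a-y_b$ times a unit. By (\ref{differences}) and (\ref{constant}),
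\[ z_{B'}-z_{B''}=\mbox{unit}\cdot\prod_{i\in\sigma,\ i\notin\tau}x_i^{c_i(B',B'')}. \]
So we have a formal coordinate, and Lemma~\ref{extension} extends $F$ to a cover of $S$. We give this cover the shape $\theta'$, and let $\widetilde E_{j+1}$ be the disjoint union of these covers over all $\theta,\theta'$.

The cover $\widetilde E=\widetilde E_\ell$ extends $E$. The shapes of its points are one-element coloured sets, so they define a colouring. For distinct points $a,b$ of a geometric fibre, let $j$ be the largest index for which they have the same image in $\widetilde E_j$. For $i\in\tau$ define $c_i(a,b)$ to be the number $c_i(B)$ attached to the shape of this image. These functions are invariant and locally constant, and by (\ref{constant}) they extend the given ones. For $i\notin\tau$ there is nothing to extend, since $Z_i\cap Z_\tau\subset\partial Z_\tau$. This completes the induction on the strata.

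\medskip

\noindent{\em Step 4: the polynomial.} We now have a marked cover of $Z$. By (\ref{differences}) the $y_a$ form a formal coordinate on it, with $u_\gamma=1$. Lemma~\ref{coordinate} gives an invariant function $y$ whose expansions also satisfy (\ref{differences}). Let $p_l$ be the characteristic polynomial of $y$ on the part of colour $l$. It has degree $m_l$. Its coefficients are $\Gamma$-invariant, so they lie in $\bK(\uX)$. In each $\cO_\sigma$ the roots of $p=p_1\cdots p_r$ are indexed by $\Omega^\sigma$, with the right colours, and their differences are $\uX^{c(a,b)}$ times units. Thus $p$ is reduced and $T_w(p)\cong T_w^\sigma$ for all $w\in\sigma$.
\end{proof}

\section{Irreducibility criterion}

\begin{Theorem}\label{main}
Let $f\in\bK[[\uX]][Y]$ be a reduced Weierstrass polynomial of degree $n$, and fix a fan adapted to $f$. For $\mm=(m_1,\dots,m_r)$ the following conditions are equivalent:
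\begin{itemize}
\item[(i)] some tree model of type $\mm$ belongs to $\Delta(D_f)$;
\item[(ii)] some polynomial $p\in\bL[Y]$ of type $\mm$ satisfies $Q_p=Q_f$;
\item[(iii)] there are a nonzero $\phi\in\bK[[\uX]]$ and Weierstrass polynomials $p_1,\dots,p_r$ of degrees $m_1,\dots,m_r$ such that $\Delta(D_{p_1\cdots p_r})=\Delta(D_{f_\phi})$.
\end{itemize}
\end{Theorem}

\begin{proof}
Assume (i) and let $p$ be given by Theorem~\ref{realization}. By Lemma~\ref{KuoLu} we have $Q_p=Q_f$ in the interior of every chamber, hence on $W$ by continuity. This gives (ii). Proposition~\ref{necessity} shows that (ii) implies (i).

Assume (ii). Choose a nonzero $\phi\in\bK[[\uX]]$ whose products with the non-leading coefficients of the factors of $p$ lie in the maximal ideal. The rescaled factors are then Weierstrass polynomials with product $p_\phi$. By (\ref{rescale}) and Lemma~\ref{polytope} we get $\Delta(D_{p_\phi})=\Delta(D_{f_\phi})$. Conversely, if (iii) holds, then $(p_1\cdots p_r)_{1/\phi}$ satisfies (ii) for the same reasons.
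\end{proof}

\noindent We call $\Delta(D_f)$ {\em unsplit} if no tree model with two colours belongs to it. By Theorem~\ref{main} this does not depend on the adapted fan. A reducible Weierstrass polynomial is a product of two Weierstrass polynomials of positive degree, so we obtain:

\begin{Corollary}\label{criterion}
The polytope $\Delta(D_f)$ is unsplit if and only if, for every nonzero $\phi\in\bK[[\uX]]$, every Weierstrass polynomial $p$ with $\Delta(D_p)=\Delta(D_{f_\phi})$ is irreducible. In particular, if $\Delta(D_f)$ is unsplit and $\Delta(D_p)=\Delta(D_f)$, then $p$ is irreducible.
\end{Corollary}

\section{Arithmetical test of irreducibility}

\noindent We say that $\Delta(D_f)$ is {\em layered} if there are functions $\kappa_1<\dots<\kappa_g$ on the interior of $W$ and positive integers $M_1,\dots,M_g$ such that $Q_f$ consists of the $\kappa_i$, repeated $M_i$ times. On a chamber $\sigma$ of an adapted fan write $\kappa_i(w)=\scalar{w}{\kappa_i^\sigma}$. Put
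\[ H_0=1,\qquad H_i=1+M_1+\dots+M_i,\qquad n_i=H_i/H_{i-1}, \]
\[ h_1^\sigma=\frac1n\kappa_1^\sigma,\qquad h_{i+1}^\sigma=h_i^\sigma+\frac{H_i}{n}\bigl(\kappa_{i+1}^\sigma-\kappa_i^\sigma\bigr). \]
Starting from $N_0^\sigma=\bZ^d$, define
\[ e_i^\sigma=[N_{i-1}^\sigma+\bZ h_i^\sigma:N_{i-1}^\sigma],\qquad
N_i^\sigma=\begin{cases}N_{i-1}^\sigma+\bZ h_i^\sigma&\mbox{if } n_i\in e_i^\sigma\bZ,\\ N_{i-1}^\sigma&\mbox{otherwise.}\end{cases} \]

\begin{Theorem}\label{test}
A layered polytope $\Delta(D_f)$ is unsplit if and only if the following condition holds for $i=1,\dots,g$:
\begin{itemize}
\item[$(A_i)$] $n_i$ is an integer, and for each integer $m$ with $0<m<n_i$ there is a chamber $\sigma$ such that $e_i^\sigma$ divides neither $m$ nor $n_i-m$.
\end{itemize}
In this case every Weierstrass polynomial $p$ with $\Delta(D_p)=\Delta(D_f)$ is irreducible, and $T_w(p)\cong T_w(f)$ for all $w\in W$.
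\end{Theorem}

\begin{proof}
In a tree model belonging to $\Delta(D_f)$, say that a bar of $T^\sigma$ has {\em level} $i$ if $q(B)=\kappa_i^\sigma$. Call the coloured set with its bars and their levels the {\em pattern} of $T^\sigma$. Since the $\kappa_i$ are distinct in the interior of $W$, the pattern can be read from $T_w^\sigma$ at any $w\in\sigma$ interior to $W$. Hence all chambers have the same pattern. Conversely, by (\ref{recursion}), this pattern with any colouring defines trees over all chambers which agree on common faces. They form a tree model if they are admissible. Two postbars of one bar are isomorphic in $T^\sigma$ exactly when they are isomorphic in the pattern.

Call a pattern {\em uniform below $i$} if every bar of level less than $i$ has mutually isomorphic postbars. We claim that then, for $j\leq\min(i,g)$, the bars of level $j$ form a partition of $\Omega$ into $H_{j-1}$ isomorphic bars, each with $n_j$ postbars and height $h_j^\sigma$. This is clear for $j=1$. Suppose that it holds for some $j<\min(i,g)$. The postbars of the bars of level $j$ are then $H_j$ isomorphic bars partitioning $\Omega$. Level $j+1$ occurs, so it is their common level. Each of them has $n/H_j$ elements and $1+M_{j+1}/H_j=n_{j+1}$ postbars, and (\ref{recursion}) gives its height.

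Consider a bar with $t$ isomorphic postbars. By Definition~\ref{admissible} and the remark after it, this bar is $N$-admissible in exactly two cases: $e\mid t$ and the postbars are $N'$-admissible; or $e\nmid t$, $e\mid t-1$ and they are $N$-admissible. Consequently, for $i\leq g$:
\begin{itemize}
\item[$(*)$] a pattern uniform below $i$ is admissible over $\sigma$ if and only if $n_j\equiv0$ or $1\pmod{e_j^\sigma}$ for all $j<i$ and its bars of level $i$ are $N_{i-1}^\sigma$-admissible.
\end{itemize}

Suppose that the pattern of a tree model is uniform below $i$ and that $(A_i)$ holds. Let $m$ be the size of an isomorphism class of postbars of a bar of level $i$. Over any chamber $\sigma$, either this class or its complement contains no exceptional postbar, and so is a union of packets. Thus $e_i^\sigma$ divides $m$ or $n_i-m$ for every $\sigma$, and $(A_i)$ gives $m=n_i$. So the pattern is uniform below $i+1$.

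If all $(A_i)$ hold, the pattern is uniform below $g+1$. Then all one-element bars are isomorphic, so there is only one colour. Moreover the pattern is determined by $n_1,\dots,n_g$. Hence $\Delta(D_f)$ is unsplit, and the last assertion follows from Proposition~\ref{necessity}.

Now let $(A_i)$ be the first condition that fails. The one-coloured pattern of $f$ is uniform below $i$, so $n_i$ is an integer. We recolour all its bars of level $i$ in the same way, giving each postbar a single colour. If the postbars are not all isomorphic, give colour $1$ to one isomorphism class and colour $2$ to the others. Every packet survives. If they are all isomorphic, take an integer $m$ violating $(A_i)$, and give colour $1$ to $m$ postbars and colour $2$ to the others. Over each chamber $n_i\equiv0$ or $1\pmod{e_i^\sigma}$, and one of $m$, $n_i-m$ is divisible by $e_i^\sigma$. So the postbars can be regrouped into one-coloured packets, with an exceptional postbar only if there was one before. In both cases $(*)$ shows that we get a tree model with two colours.
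\end{proof}

\noindent Let $f$ be irreducible and quasi-ordinary. Its roots lie in $\cO_W$ and are permuted transitively by $\Gamma$. By the proof of Proposition~\ref{necessity}, the postbars of each finite bar form one packet. So $\Delta(D_f)$ is layered with the single chamber $W$, the $h_i^W$ are the characteristic exponents, and $e_i^W=n_i$. All $(A_i)$ hold. We recover \cite[Theorem 7.1]{GG}, now also in characteristic greater than $n$.

\medskip

\noindent For a polytope that is not layered, we can still define $H_i$ and $h_i^\sigma$ on one chamber, from the distinct vectors among the $q_j^\sigma$.

\begin{Corollary}
Let $f$ be any reduced Weierstrass polynomial and let $\sigma$ be a chamber of an adapted fan. If $[\bZ^d+\bZ h_1^\sigma+\dots+\bZ h_i^\sigma:\bZ^d]=H_i$ for $i=1,\dots,s$, then $H_s$ divides the degree of every factor of $f$.
\end{Corollary}

\begin{proof}
Here $e_i^\sigma=n_i$ for $i\leq s$. Colour the roots according to a factorization of $f$. The argument above, applied to $\sigma$ alone, shows that $T^\sigma$ is uniform below $s+1$. So the roots are partitioned into $H_s$ isomorphic coloured bars.
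\end{proof}

\begin{Example}\rm
Let $f=(Y^6-X_1^2-X_2^3)^6-X_1^8X_2^9$. Up to a constant,
\[ D_f=\bigl(V-(X_1^2+X_2^3)^6+X_1^8X_2^9\bigr)^5\,\bigl(V+X_1^8X_2^9\bigr)^{30}, \]
so $f$ is not quasi-ordinary. The polytope is layered, with $\kappa_1=\min(12w_1,18w_2)$, $\kappa_2=8w_1+9w_2$ and $n_1=n_2=6$. There are two chambers:
\[ \begin{array}{c|cccc}
\sigma&h_1^\sigma&e_1^\sigma&h_2^\sigma&e_2^\sigma\\ \hline
2w_1\leq3w_2&(1/3,0)&3&(-1/3,3/2)&2\\
2w_1\geq3w_2&(0,1/2)&2&(4/3,-1)&3
\end{array} \]
Conditions $(A_1)$ and $(A_2)$ hold. Hence $f$, and every Weierstrass polynomial with the same polytope, is irreducible. Each chamber taken alone carries an admissible tree of type $(18,18)$ with the right list, so the compatibility along the wall is essential. The polytope $\Delta(f)=6\Delta(Y^6-X_1^2-X_2^3)$ of $f$ itself is decomposable.
\end{Example}

\section{Sharpness of the assumptions}\label{sharp}

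\begin{Example}\label{smallchar}\rm
Let $\bK$ have characteristic $\ell$ with $0<\ell\leq n$. If $\ell\nmid n$, take
\[ f=Y^n+X_1^{n+1},\qquad p=Y^n+X_1Y^\ell+X_1^{n+1}. \]
Then $D_f=D_p=\pm n^n(X_1^{n+1}-V)^{n-1}$. The polynomial $f$ is irreducible, while $p$ is reducible because its Newton polygon has two edges. If $\ell\mid n$, take the Eisenstein polynomial $f=Y^n+X_1Y+X_1$ and $p=Y^n+X_1Y$. Then $D_f=D_p=\pm X_1^n$. So even the quasi-ordinary theorem fails in every characteristic that we excluded.
\end{Example}

\noindent The next proposition shows that the rescaling is needed in Corollary~\ref{criterion}. It also shows that without rescaling there is no necessary and sufficient condition on the polytope that is valid for all our fields.

\begin{Proposition}
For $d=2$ and $n=3$ there is a polytope $\Delta$ with the following properties.
\begin{itemize}
\item[(i)] Over $\bC$ there are Weierstrass polynomials $f$ with $\Delta(D_f)=\Delta$, and all of them are irreducible.
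\item[(ii)] In characteristic $5$ some reducible Weierstrass polynomial $p$ has $\Delta(D_p)=\Delta$. In particular $\Delta$ is not unsplit.
\end{itemize}
\end{Proposition}

\begin{proof}
Put $\mu=\min(w_1,w_2)$. The polytope will be the one with
\[ q_1=9\mu,\qquad q_1+q_2=5w_1+10w_2+3\mu. \]
Draw in the plane a cycle of length two. Inside it, join one of its vertices to a new vertex carrying a loop. Outside it, join the other vertex to a new vertex, and join the latter to two vertices carrying loops. Leave all loops empty. This connected graph has six trivalent vertices, nine edges, and faces of degrees $5,10,1,1,1$. By Riemann's existence theorem (see \cite[Chapter 2]{LZ}) it corresponds to a rational function of degree $18$ on the sphere which has six triple zeros, takes the value $1$ at nine double points, and has poles of orders $5,10,1,1,1$.

So there are complex binary forms $F,G,C$ of degrees $6,9,3$, prime to $X_1X_2$, with $F^3-G^2=X_1^5X_2^{10}C$. For $f=Y^3-3FY+2G$ we get
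\[ D_f=108\,X_1^5X_2^{10}C+108\,GV-27V^2, \]
which has the required inclinations.

After a translation of $Y$, which does not change $D_p$, a reducible Weierstrass cubic has the form $p=(Y-s)(Y^2-t)$. Put $u=s^2-t$. The discriminant of $p$ is $4tu^2$, and the least contact between its roots is $\frac12\min(v_w(t),v_w(u))$. Hence $\Delta(D_p)=\Delta$ if and only if, for all $w$,
\begin{equation}\label{cubic}
\min\bigl(v_w(t),v_w(u)\bigr)=6\mu,\qquad v_w(t)+2v_w(u)=5w_1+10w_2+3\mu.
\end{equation}
In characteristic $5$ these equalities hold for $s=(X_1+X_2)^3$, $t=X_1^5(X_1+X_2)$ and $u=X_2^5(X_1+X_2)$. Together with Theorem~\ref{main}, this proves (ii).

Suppose that (\ref{cubic}) holds over $\bC$. Taking $w=(1,1)$, we see that $t$ and $u$ have order $6$. Their initial forms satisfy $t_6+u_6=s_3^2$, where $s_3$ is the cubic part of $s$. Now take $w$ near $(1,1)$. The form $t_6u_6^2$ has order exactly $5$ in $X_1$ and exactly $10$ in $X_2$, and neither variable divides both $t_6$ and $u_6$. Since $5$ is odd and $10>6$,
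\[ s_3^2=X_1^5(\alpha_1X_1+\alpha_2X_2)+X_2^5(\alpha_3X_1+\alpha_4X_2),\qquad\alpha_1\alpha_2\alpha_3\alpha_4\neq0. \]
Thus $s_3(1,z)$ is proportional to some $1+az+bz^2+cz^3$ with $a\neq0$, whose square has no terms of degrees $2,3,4$. This means that $2b+a^2=c+ab=b^2+2ac=0$. It follows that $5a^4=0$, a contradiction.
\end{proof}

\end{document}
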